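\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{{\mathcal L}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\sh}{\langle1\rangle}

\begin{document}

\title[Verdier quotients as ideal quotients]
{Verdier quotients as ideal quotients:\\
a short proof of the theorem of Iyama and Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Yang used torsion pairs to identify a Verdier quotient $\ct/\cs$ with
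an ideal quotient of a subcategory of $\ct$. We give a short proof of their
theorem, in which the two triangles that make the comparison functor dense also
make it full and faithful.
\end{abstract}
\maketitle

\section{Introduction}

A morphism in a Verdier quotient $\ct/\cs$ is a fraction $fs^{-1}$, and to compute
with it one would like to remove the denominator $s$. In the classical case
treated by Verdier \cite{Verdier}, the target of $f$ is right orthogonal to $\cs$.
Then $f$ extends along $s$, and the denominator cancels. Iyama and Yang
\cite{IY20} proved a much more flexible result, an equivalence between $\ct/\cs$
and an ideal quotient $\cz/[\cp]$, where the objects of $\cz$ are orthogonal only
to parts of $\cs$. From it they derived the equivalences of Buchweitz, Orlov and
Amiot--Guo--Keller.

In this paper we show that the classical cancellation argument already proves
their theorem (Theorem~\ref{equivalence}). One observation is needed: after the
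\emph{source} of a denominator is replaced by an approximation, its cone
automatically lies in the part of $\cs$ for which cancellation works
(Lemma~\ref{special}(b)). This shortens the argument of \cite[Section 3]{IY20} in
three places.
\begin{itemize}
\item Fullness is proved there by decomposing the cone of a denominator, forming
an octahedral diagram, and showing that an error term factors through $\cs$. Here
it is the cancellation $(es)s^{-1}=e$.
\item Faithfulness is proved there by two further decompositions in $\cs$, one of
them supplied by a separate lemma. Here it comes from the construction that gives
density.
\item The explicit triangulated structure (Theorem~\ref{triangles}) is obtained
there from the theorem of Iyama and Yoshino on mutation pairs
\cite[Theorem 4.2]{IYo}. Here it is read off from $\ct/\cs$, and that theorem is
not needed.
\end{itemize}
Apart from elementary properties of triangles, we use only the facts (V1)--(V3)
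below, which belong to the construction of $\ct/\cs$. The octahedral axiom enters
only through that construction.

\subsection{Preliminaries}

All subcategories are full. For subcategories $\cx$ and $\cy$ of a triangulated
category $\ct$, the middle terms $T$ of triangles $X\to T\to Y\to X[1]$ with
$X\in\cx$ and $Y\in\cy$ form a subcategory $\cx*\cy$. The notation $\cx\perp\cy$
stands for $\cx*\cy$ and records that $\Hom_\ct(\cx,\cy)=0$. The orthogonal
subcategories
\[
\cx^\perp=\{T\in\ct\mid\Hom_\ct(\cx,T)=0\},\qquad
{}^\perp\cy=\{T\in\ct\mid\Hom_\ct(T,\cy)=0\}
\]
are closed under extensions and direct summands. Following the conventions of
\cite{IY20}, a \emph{torsion pair} is a decomposition $\ct=\cx\perp\cy$ with
$\cx={}^\perp\cy$ and $\cy=\cx^\perp$. It is a \emph{co-t-structure} if
$\cx\subset\cx[1]$, and a \emph{stable t-structure} if $\cx=\cx[1]$.

For additive subcategories $\cp\subset\cz$, the \emph{ideal quotient} $\cz/[\cp]$
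is obtained from $\cz$ by dividing out the morphisms which factor through an
object of $\cp$. A \emph{left $\cp$-approximation} of $A$ is a morphism $A\to P$
with $P\in\cp$ through which all morphisms from $A$ to objects of $\cp$ factor.

Let $\cs$ be a thick subcategory of $\ct$. We call a morphism of $\ct$ a
\emph{denominator} if its cone lies in $\cs$. The Verdier quotient is a
triangulated category $\ct/\cs$ with a triangle functor $Q\colon\ct\to\ct/\cs$
which is the identity on objects and has the following properties
(see \cite[Chapitre II]{Verdier} or \cite[Section 2.1]{Neeman}).
\begin{itemize}
\item[(V1)] Denominators are closed under composition. The functor $Q$ inverts
them and sends $\cs$ to zero.
\item[(V2)] Every morphism $M\to N$ in $\ct/\cs$ equals $Q(f)Q(s)^{-1}$ for some
denominator $s\colon T\to M$ and some $f\colon T\to N$ in $\ct$.
\item[(V3)] A morphism $e\colon M\to N$ in $\ct$ satisfies $Q(e)=0$ if and only if
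$es=0$ for some denominator $s\colon T\to M$.
\end{itemize}

\subsection{Main results}

We keep the hypotheses of Iyama and Yang, with their labels.
\begin{itemize}
\item[(T0)] $\cu=\ct/\cs$ is the Verdier quotient of a triangulated category $\ct$
by a thick subcategory $\cs$.
\item[(T1)] $\cs=\cx\perp\cy$ is a torsion pair in $\cs$.
\item[(T2)] $\ct=\cx\perp\cx^\perp$ and $\ct={}^\perp\cy\perp\cy$ are torsion
pairs in $\ct$.
\end{itemize}
Here and below, $\cx^\perp$ and ${}^\perp\cy$ are formed in $\ct$. Thus (T1)
includes the equalities $\cx=\cs\cap{}^\perp\cy$ and $\cy=\cs\cap\cx^\perp$. Put
\[
\cz:=\cx^\perp\cap{}^\perp\cy[1],\qquad \cp:=\cx[1]\cap\cy.
\]

\begin{theorem}[{\cite[Theorem 1.1]{IY20}}]\label{equivalence}
Assume {\rm(T0)}, {\rm(T1)} and {\rm(T2)}. Then the restriction of $Q$ to $\cz$
induces an equivalence of additive categories
\[F\colon\cz/[\cp]\xrightarrow{\ \simeq\ }\cu.\]
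Consequently $\cz/[\cp]$ inherits a triangulated structure from $\cu$.
\end{theorem}

The inherited structure has a simple description under a stronger form of (T1).
\begin{itemize}
\item[(T1$'$)] The torsion pair $\cs=\cx\perp\cy$ is a co-t-structure.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{IY20}}]\label{triangles}
Assume {\rm(T0)}, {\rm(T1$'$)} and {\rm(T2)}.
\begin{itemize}
\item[(a)] Every $A\in\cz$ has a left $\cp$-approximation. Choose any one,
$\iota_A$, and a triangle
\[A\xrightarrow{\iota_A}P_A\to A\sh\xrightarrow{\delta_A}A[1].\]
Then $A\mapsto A\sh$ defines an auto-equivalence of $\cz/[\cp]$, and this is the
shift functor inherited from $\cu$. Every triangle
$A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}A[1]$ of $\ct$ with
$A,B,C\in\cz$ fits into a commutative diagram
\begin{equation}\label{standard}
\vcenter{\xymatrix{
A\ar[r]^f\ar@{=}[d]&B\ar[r]^g\ar[d]&C\ar[r]^h\ar[d]^a&A[1]\ar@{=}[d]\\
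A\ar[r]^{\iota_A}&P_A\ar[r]&A\sh\ar[r]^{\delta_A}&A[1].
}}
\end{equation}
Up to isomorphism, the triangles of $\cz/[\cp]$ are exactly the images of the
resulting sequences $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{a}A\sh$.
\item[(b)] There is a decomposition $\ct=\cx\perp\cz\perp\cy[1]$.
\end{itemize}
\end{theorem}

In the following still more special case, the ideal $[\cp]$ disappears.
\begin{itemize}
\item[(T1$''$)] The torsion pair $\cs=\cx\perp\cy$ is a stable t-structure.
\end{itemize}
Indeed, $\cx$ and $\cy=\cs\cap\cx^\perp$ are then invariant under $[1]$. Hence
$\cx$, $\cy$ and $\cz$ are thick, and $\cp=\cx\cap\cy=0$. Since $Q$ is a triangle
functor, Theorems~\ref{equivalence} and \ref{triangles}(b) give the next
statement.

\begin{corollary}[{\cite[Corollary 1.3]{IY20}}]
Assume {\rm(T0)}, {\rm(T1$''$)} and {\rm(T2)}. Then $\ct=\cx\perp\cz\perp\cy$ is a
decomposition into thick subcategories, and $Q$ restricts to a triangle
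equivalence $\cz\simeq\cu$.
\end{corollary}

Section~\ref{s:first} contains the whole proof of Theorem~\ref{equivalence}, and
Section~\ref{s:second} that of Theorem~\ref{triangles}. For applications we refer
to \cite[Section 2]{IY20}.

Several other approaches to Theorem~\ref{equivalence} are known. Nakaoka
\cite{Nakaoka} works with twin cotorsion pairs and adjoint functors between ideal
quotients. Li \cite{Li16,Li17} applies his homotopy theory of additive categories,
and Nakaoka and Palu \cite[Section 5]{NP} construct a model structure. Further
extriangulated versions are due to Liu and Zhou \cite{LZ} and, for silting
reduction, to B{\o}rve \cite{Borve}. These works treat wider settings and need
more preparation. The shortest earlier proof that we know is the original one.

Our proof takes from \cite{IY20} the density argument, including
Lemma~\ref{special}(a), and the deduction of Theorem~\ref{triangles}(b). Refining
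denominators is a standard device in the calculus of fractions, and the morphisms
called special below are the acyclic cofibrations of \cite{NP}. The closest
precedent for Lemma~\ref{special}(b) that we know is the proof of
\cite[Lemma 4.3(ii)]{Li16}. There a denominator between two objects of $\cz$ is
given a cone in $\cx[1]$ by enlarging its target, by means of a cobase change.
Changing the source instead works for every denominator ending in $\cz$, and this
is what allows us to apply (V2) and (V3) directly. In Section~\ref{s:second}, the
passage from $f$ to $\binom{f}{\iota_A}$ is familiar from Frobenius categories
\cite{Happel}, and the two shift functors are compared as in \cite{IY18,Li17}.

\section{Proof of main results}

Throughout this section we assume (T0), (T1) and (T2), and we write
\[\cl:={}^\perp\cy[1].\]
This subcategory is closed under extensions, and $\cz=\cl\cap\cx^\perp$. By (T1),
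\begin{equation*}\tag{$*$}\label{intersections}
\cl\cap\cs=\cx[1]\qquad\text{and}\qquad\cz\cap\cs=\cx[1]\cap\cy=\cp.
\end{equation*}
In particular $\cp\subset\cz$ and $Q(\cp)=0$, so the additive functor
$F\colon\cz/[\cp]\to\cu$ is defined.

\subsection{Proof of Theorem \ref{equivalence}}\label{s:first}

Call a morphism $s\colon A\to B$ \emph{special} if its cone $C$ lies in $\cx[1]$.
Such a morphism is a denominator. Since $\Hom_\ct(C[-1],\cz)=0$,
\begin{equation}\label{extend}
\text{every morphism $A\to N$ with $N\in\cz$ factors through $s$.}
\end{equation}

\begin{lemma}\label{special}
Let $L\in\cl$.
\begin{itemize}
\item[(a)] There is a special morphism $L\to Z_L$ with $Z_L\in\cz$.
\item[(b)] For every denominator $s\colon T\to L$, there is a denominator
$t\colon T'\to T$ such that $st$ is special.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use (T2) to choose a triangle $X\to L\to Z_L\to X[1]$ with $X\in\cx$ and
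$Z_L\in\cx^\perp$. As $L$ and $X[1]$ lie in $\cl$, so does $Z_L$.

(b) Use (T2) to choose $t\colon T'\to T$ with $T'\in{}^\perp\cy=\cl[-1]$ and with
cone in $\cy$. Complete $st$ to a triangle $T'\to L\to C\to T'[1]$. As $L$ and
$T'[1]$ lie in $\cl$, so does $C$. Also $C\in\cs$ by (V1). Hence $C\in\cx[1]$ by
\eqref{intersections}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
\emph{$F$ is dense.} Let $T\in\ct$. Since $\ct=\cl*\cy[1]$ by (T2), there is a
denominator $L\to T$ with $L\in\cl$. Then $T\simeq L\simeq Z_L$ in $\cu$.

\emph{$F$ is full.} Let $M,N\in\cz$, and write a morphism $M\to N$ of $\cu$ as
$Q(f)Q(s)^{-1}$ by (V2). Replacing $(f,s)$ by $(ft,st)$ as in
Lemma~\ref{special}(b), we may assume that $s$ is special. By \eqref{extend} we
have $f=es$ for some $e\colon M\to N$, and so $Q(f)Q(s)^{-1}=Q(e)$.

\emph{$F$ is faithful.} Let $e\colon M\to N$ be a morphism in $\cz$ with $Q(e)=0$.
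By (V3) and Lemma~\ref{special}(b), we have $es=0$ for some special $s$. So $e$
factors through the cone $C\in\cx[1]=\cl\cap\cs$ of $s$. By \eqref{extend} applied
to $C\to Z_C$, it also factors through $Z_C$. As $C\in\cs$ and $C\to Z_C$ is a
denominator, we have $Z_C\in\cz\cap\cs=\cp$.
\end{proof}

\begin{remark}
If $\cx=\cs$ and $\cy=0$, then every denominator is special, and the proof becomes
the classical proof of $\cs^\perp\simeq\ct/\cs$. In general, the saving comes from
using (T2) for morphisms as well as for objects. By contrast,
\cite[Lemma 3.3]{IY20} derives full faithfulness from (T0) and (T1) alone, and
(T2) is used there only for density.
\end{remark}

\subsection{Proof of Theorem \ref{triangles}}\label{s:second}

We now assume (T1$'$) as well. Taking right orthogonals in $\cx\subset\cx[1]$
gives $\cx^\perp[1]\subset\cx^\perp$. The following lemma supplies enough
triangles with terms in $\cz$.

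\begin{lemma}\label{cones}
Let $A\in\cz$.
\begin{itemize}
\item[(a)] There is a left $\cy$-approximation $j\colon A\to P$ with $P\in\cp$. In
particular, $j$ is a left $\cp$-approximation.
\item[(b)] Let $u\colon A\to B$ be a morphism in $\cz$ through which every
morphism from $A$ to an object of $\cp$ factors. Then the cone $C$ of $u$ lies in
$\cz$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use (T2) to choose a triangle $A'\to A\xrightarrow{j}P\to A'[1]$ with
$A'\in{}^\perp\cy$ and $P\in\cy$. Then $j$ is a left $\cy$-approximation. As $A$
and $A'[1]$ lie in $\cl$, we get $P\in\cl\cap\cy=\cp$ by \eqref{intersections}.

(b) As $B$ and $A[1]$ lie in $\cx^\perp$, so does $C$. For $Y\in\cy$, consider the
exact sequence
\[
\Hom_\ct(B,Y)\to\Hom_\ct(A,Y)\to\Hom_\ct(C,Y[1])\to\Hom_\ct(B,Y[1])=0.
\]
Its first map is surjective because $j$ factors through $u$. Hence $C\in\cl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangles}]
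(a) By Lemma~\ref{cones}, the approximations $\iota_A$ exist, and $A\sh\in\cz$ for
any choice of them. Each $Q(\delta_A)$ is invertible since $P_A\in\cs$. Let
$f\colon A\to B$ be a morphism in $\cz$. Then $\iota_Bf$ factors through
$\iota_A$, and completing to a morphism of triangles gives
$f\sh\colon A\sh\to B\sh$ with $\delta_B\circ f\sh=f[1]\circ\delta_A$. Thus
\[
Q(f\sh)=Q(\delta_B)^{-1}\circ Q(f)[1]\circ Q(\delta_A).
\]
As $F$ is faithful, this formula shows that $\sh$ is a well-defined additive
endofunctor of $\cz/[\cp]$, and that the $Q(\delta_A)$ form a natural isomorphism
$F\circ\sh\simeq[1]\circ F$. Since $F$ and $[1]$ are equivalences, so is $\sh$.
The structure inherited from $\cu$ therefore has shift functor $\sh$, and its
triangles are the sequences
$A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{a}A\sh$ for which
$(Ff,\,Fg,\,Q(\delta_A)\circ Fa)$ is a triangle of $\cu$.

Let $(f,g,h)$ be a triangle of $\ct$ with $A,B,C\in\cz$. Since
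$\Hom_\ct(C[-1],P_A)=0$, the morphism $\iota_A$ factors through $f$, so a diagram
\eqref{standard} exists. In any such diagram $\delta_Aa=h$. As $Q$ is a triangle
functor, $(f,g,a)$ gives a triangle of $\cz/[\cp]$. Call these triangles
\emph{standard}.

Conversely, take any triangle of $\cz/[\cp]$, and represent its first morphism by
$f\colon A\to B$ in $\cz$. By Lemma~\ref{cones}(b), the cone of
\[u=\binom{f}{\iota_A}\colon A\to B\oplus P_A\]
lies in $\cz$, so $u$ is the first morphism of a standard triangle. The projection
$B\oplus P_A\to B$ is invertible in $\cz/[\cp]$ and carries $u$ to $f$. A triangle
is determined up to isomorphism by its first morphism, so the given triangle is
isomorphic to this standard one.

(b) Lemma~\ref{special}(a) says that $\cl\subset\cx*\cz$. The reverse inclusion
holds because $\cl$ is closed under extensions and contains both $\cz$ and
$\cx\subset\cx[1]$. Hence $\cl=\cx\perp\cz$, and (T2) gives
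$\ct=\cl\perp\cy[1]=\cx\perp\cz\perp\cy[1]$.
\end{proof}

\end{document}
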